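\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\def\BK{{\mathbb K}}
\def\BA{{\mathbb A}}
\def\BH{{\mathbb H}}
\def\BZ{{\mathbb Z}}
\def\CA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CH{\mathcal{H}}
\def\CO{\mathcal{O}}
\def\CT{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
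\def\fq{\mathfrak{q}}

\title[Local cohomology on spherical varieties]{Associated primes of local cohomology on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45, 14M27; Secondary 14B15, 14F10.}
\keywords{Local cohomology, associated prime, spherical variety, equivariant sheaf, logarithmic vector field.}

\begin{document}

\begin{abstract}
We prove that the local cohomology modules of the coordinate ring of an affine spherical variety in characteristic zero, with support in an arbitrary ideal, have finitely many associated primes. This settles Huneke's problem for spherical varieties. The same holds for equivariant coherent sheaves on any scheme on which a reductive group acts with finitely many orbits of a Borel subgroup, and one finite set of primes serves for all such sheaves.
\end{abstract}

\maketitle

\section{Introduction}

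We work over an algebraically closed field $\BK$ of characteristic zero. Schemes are separated and of finite type over $\BK$, and varieties are reduced and irreducible.

Let $R$ be a commutative Noetherian ring, $I=(f_1,\ldots,f_m)$ an ideal, and $N$ a finitely generated $R$-module. The \emph{local cohomology modules} $H^i_I(N)$ are the cohomology modules of the \v{C}ech complex
\begin{equation}\label{Cech}
0\to N\to\bigoplus_{j}N_{f_j}\to\bigoplus_{j<l}N_{f_jf_l}\to\cdots\to N_{f_1\cdots f_m}\to 0.
\end{equation}
For $i>0$ they are rarely finitely generated. Still, they may share finiteness properties with finitely generated modules, as the following basic result shows.

\begin{theorem}[\cite{Ly}]\label{Lyu}
Let $R$ be a smooth $\BK$-algebra and $I\subseteq R$ an ideal. Then for every $i$ the set $\Ass H^i_I(R)$ of associated primes is finite.
\end{theorem}

For regular rings of prime characteristic this was proved in \cite{HS}. Both results address a problem of Huneke \cite{Hu}.

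\begin{problem}\label{Hun}
Is the set $\Ass H^i_I(N)$ finite?
\end{problem}

Some restriction on the singularities is necessary. Singh \cite{Si} found a counterexample over $\BZ$, and Katzman \cite{Kat} found one over every field. Singh and Swanson \cite{SS} showed that the answer can be negative even when $N=R$ is a factorial hypersurface with rational singularities. So the task is to find the singular rings for which the answer is positive for all ideals.

Positive results include rings of small dimension \cite{Ma} and, in prime characteristic, Gorenstein rings of finite $F$-representation type \cite{TT}. In characteristic zero there are two main approaches. One passes from a regular ring to a direct summand \cite{NB}; this covers normal toric rings and generic determinantal rings. The other follows \cite{Ly} and requires a well-behaved ring of differential operators on the singular variety. See \cite{AHJ} for a general framework, \cite{Hs} and \cite{BMW} for certain toric and Stanley--Reisner rings, and \cite{Hsu} for recent work on the differential operators on Braverman--Kazhdan spaces.

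Toric and determinantal varieties belong to a much larger family. Let $G$ be a connected reductive group with Lie algebra $\fg$, and let $B\subseteq G$ be a Borel subgroup. A normal $G$-variety is \emph{spherical} if it contains a dense $B$-orbit. We solve Problem~\ref{Hun} for the coordinate rings of all affine varieties in this family.

\begin{theorem}\label{ThmSph}
Let $X$ be an affine spherical variety. Then the set $\Ass H^i_I(\BK[X])$ is finite for every ideal $I\subseteq\BK[X]$ and every $i$.
\end{theorem}

The ideal $I$ is not assumed to be invariant under any subgroup of $G$.

By \cite{Br1,Vi}, a $G$-variety with a dense $B$-orbit has finitely many $B$-orbits. This is the only property of $X$ that we need. In the next theorem $X$ may be non-normal, reducible or non-reduced.

\begin{theorem}\label{ThmGen}
Let $X$ be a $G$-scheme with finitely many $B$-orbits, $\varphi\colon\Spec R\to X$ a smooth morphism, and $I\subseteq R$ an ideal. Then there is a finite set $\Sigma\subseteq\Spec R$ such that
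$$\Ass H^i_I\bigl(\Gamma(\Spec R,\varphi^*\CF)\bigr)\subseteq\Sigma$$
for every $G$-equivariant coherent sheaf $\CF$ on $X$ and every $i$.
\end{theorem}

In particular, all these modules have closed support. The theorems apply to the affine closure of $G/U$, where $U$ is a maximal unipotent subgroup of an arbitrary $G$, to reductive monoids, and to the closures of spherical nilpotent orbits \cite{Pa}. They also apply to all invariant closed subschemes of these varieties, and to polynomial rings over their coordinate rings. The hypothesis on orbits is sharp in the following sense: finiteness can fail when the general $B$-orbit has codimension one; see Example~\ref{Sharp}.

Here is an outline of the argument. It uses no differential operators on $X$ other than those generated by functions and by $\fg$. We may assume that $\varphi$ is \'etale. Then the complex \eqref{Cech} consists of modules over the smash product $\CA=R\mathbin{\#}U(\fg)$. By Noetherian induction, it suffices to show that each irreducible closed subset $V\subseteq\Spec R$ has a dense open part containing no associated prime except, possibly, the generic point. We choose functions $s=(s_1,\ldots,s_e)$ that form a transcendence basis on $V$. Let $\CA_s\subseteq\CA$ be generated by $R$ and by the elements of $R\otimes\fg$ that annihilate all $s_j$. An $\CA$-module that is finitely generated over $\CA_s$ has no torsion over $\BK[s]$; see Proposition~\ref{Torsion}.

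The main step is to show that, after $\Spec R$ is shrunk once, every module $N_f$ is a union of such modules. Here sphericity enters through the theorem that $\fg$ generates the logarithmic tangent sheaf of a smooth toroidal embedding \cite{BB,Br2}. It follows that on a suitable resolution of $f$, which is not equivariant, every logarithmic vector field is a combination of elements of $\fg$ with regular coefficients; see Proposition~\ref{Res}. We then push forward a logarithmic de Rham complex from this resolution; see Propositions~\ref{Forms} and~\ref{AllN}. This step adapts Kashiwara's estimate for the characteristic variety of a proper direct image \cite{Kas}. The use of logarithmic differential operators on an equivariant completion to prove finiteness over $U(\fg)$ goes back to Ginzburg \cite{Gi}.

\section{Spherical varieties}\label{SecSph}

This section contains the geometric part of the proof. A general reference for spherical embeddings is \cite{Ti}.

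Let $Y$ be a smooth variety and $E\subseteq Y$ a simple normal crossing divisor, possibly empty. We write $\Omega^p_Y(\log E)$ for the sheaf of logarithmic $p$-forms and $\CT_Y(-\log E)$ for the dual of $\Omega^1_Y(\log E)$. Sections of the latter sheaf are called \emph{logarithmic vector fields}.

\begin{theorem}[{\cite[Section 2]{BB}}; see also \cite{Br2}]\label{LogHom}
Let $O$ be a spherical homogeneous space of $G$. There is a smooth complete $G$-variety $\overline O$ with open orbit $O$ such that $D=\overline O\setminus O$ is a simple normal crossing divisor and the action map
$$\CO_{\overline O}\otimes\fg\to\CT_{\overline O}(-\log D)$$
is surjective.
\end{theorem}

Any smooth complete toroidal embedding of $O$ has this property. Indeed, by the local structure theorem it is covered by translates of an open set $P_u\times Z$. Here $P_u$ is the unipotent radical of a parabolic subgroup, and $Z$ is a smooth toric variety for a quotient of its Levi subgroup.

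From now on, $X$ is a $G$-scheme with finitely many $B$-orbits. Then $X$ has finitely many $G$-orbits, and each of them is spherical. By a \emph{chart} we mean a $\BK$-algebra $R$ together with an \'etale morphism $\Spec R\to X$. If $R$ is a chart, then so is $R_g$ for every $g\in R$. Derivations lift uniquely along \'etale morphisms, so $\fg$ acts on a chart by derivations. An ideal of $R$ is \emph{stable} if it is preserved by $\fg$.

For a $G$-orbit $O\subseteq X$ we put $U_O=\Spec R\times_XO$. These locally closed subschemes form a finite partition of $\Spec R$. Each $U_O$ is \'etale over $O$. Hence it is smooth, and its tangent spaces are spanned by the vector fields from $\fg$.

If $\fp$ is a stable prime, then $\fg$ acts on the fraction field of $R/\fp$. So $\fg$ gives rational vector fields on any variety $Y$ birational to $\Spec R/\fp$. We denote by $\CO_Y\fg$ the $\CO_Y$-module of rational vector fields that they generate. Its sections may have poles.

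\begin{proposition}\label{Res}
Let $R$ be a chart.
\begin{enumerate}
\item The ring $R$ has finitely many stable primes.
\item Let $\fp$ be a stable prime and $f\in R\setminus\fp$. There are a smooth variety $Y$, a proper birational morphism $Y\to\Spec R/\fp$, and a simple normal crossing divisor $E\subseteq Y$ containing all zeros of $f$, such that
\begin{equation}\label{Star}
\CT_Y(-\log E)\subseteq\CO_Y\fg.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fp$ be a stable prime and $W=\Spec R/\fp$. The generic point of $W$ lies in some $U_O$. Then $W\cap U_O$ is open and dense in $W$, and it is closed in $U_O$. The vector fields from $\fg$ are tangent to $W\cap U_O$ and span the tangent spaces of $U_O$. Therefore $W\cap U_O$ is a connected component of $U_O$. This proves (1).

Let $W_0\subseteq W\cap U_O$ be the open subset where $f\neq0$. Take $\overline O$ and $D$ from Theorem~\ref{LogHom}, and let $W'\subseteq W\times\overline O$ be the closure of the graph of the \'etale map $W_0\to O$. The projection $W'\to W$ is proper and is an isomorphism over $W_0$. By \cite{Hi}, there is a resolution $Y\to W'$ which is an isomorphism over $W_0$ and such that $E=Y\setminus W_0$ is a simple normal crossing divisor.

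The second projection gives a morphism $\rho\colon Y\to\overline O$ with $\rho^{-1}(D)\subseteq E$. So logarithmic forms pull back to logarithmic forms, and we get a homomorphism
$$d\rho\colon\CT_Y(-\log E)\to\rho^*\CT_{\overline O}(-\log D).$$
Its target is generated by $\fg$. At the generic point, $d\rho$ is an isomorphism that matches the vector fields from $\fg$ on the two sides. This gives \eqref{Star}.
\end{proof}

A pair $(Y,E)$ as in Proposition~\ref{Res} will be called \emph{adapted} to $\fp$ and $f$. We say that a tuple $s=(s_1,\ldots,s_e)$ of elements of a chart $R$ is \emph{transversal} for $f\in R$ if the following conditions hold.
\begin{enumerate}
\item[(A)] The map $R\otimes\fg\to R^e$, $\xi\mapsto(\xi(s_1),\ldots,\xi(s_e))$, is surjective.
\item[(B)] For every stable prime $\fp$ with $f\notin\fp$, there is an adapted pair $(Y,E)$ such that the map $\CT_Y(-\log E)\to\CO_Y^e$, $\theta\mapsto(\theta(s_1),\ldots,\theta(s_e))$, is surjective.
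\end{enumerate}

\begin{proposition}\label{Trans}
Let $R$ be a chart, $f\in R$, and $V\subseteq\Spec R$ an irreducible closed subset of dimension $e$. There are $s_1,\ldots,s_e,g\in R$ such that $g$ does not vanish identically on $V$ and the tuple $s$ is transversal for $f$ in the chart $R_g$.
\end{proposition}

\begin{proof}
Choose $s_1,\ldots,s_e\in R$ whose restrictions form a transcendence basis of $\BK(V)$. A dense open subset of $V$ lies in some $U_O$. At a general closed point $x\in V$, the differentials $ds_j$ are linearly independent on $T_xV$, and hence on $T_xU_O$. The latter space is spanned by $\fg$. So the map in (A) is surjective at $x$, and (A) holds in $R_{g_1}$ for some $g_1\in R$ with $g_1(x)\neq0$.

For each of the finitely many stable primes of $R_{g_1}$ not containing $f$, fix an adapted pair $(Y,E)$. The tuple $s$ defines a morphism $Y\to\BA^e$. By generic smoothness, there is a nonzero polynomial $h$ with the following property: over $\{h\neq0\}\subseteq\BA^e$, all these morphisms are smooth, and so are their restrictions to all intersections of components of $E$. The values of the logarithmic vector fields at a point $y\in Y$ fill the tangent space of the intersection of the components of $E$ through $y$ (of $Y$ itself if $y\notin E$). Thus the map in (B) is surjective wherever $h(s)\neq0$.

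The element $h(s)$ is nonzero on $V$, since the $s_j$ are algebraically independent there. We take $g=g_1h(s)$.
\end{proof}

\section{Modules with a Lie algebra action}\label{SecMod}

Our aim here is to prove a finiteness property of the modules $N_f$ relative to a transversal tuple.

Let $R$ be a finitely generated $\BK$-algebra on which $\fg$ acts by derivations. The smash product $\CA=R\mathbin{\#}U(\fg)$ is the space $R\otimes U(\fg)$ with the commutation rule $\eta a-a\eta=\eta(a)$ for $\eta\in\fg$ and $a\in R$. It has a filtration with associated graded ring $R\otimes\Sym\fg$, so it is Noetherian. A left $\CA$-module is the same as an $R$-module with an action of $\fg$ satisfying the Leibniz rule. If $M$ and $N$ are $\CA$-modules, then $M\otimes_RN$, $\Hom_R(M,N)$ and $N_f$ are $\CA$-modules by the usual formulas. We call an $\CA$-module \emph{coherent} if it is finitely generated over $R$.

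Fix a tuple $s\in R^e$ satisfying (A). Put $L=R\otimes\fg\subseteq\CA$, and define $L_s$ by the exact sequence
\begin{equation}\label{Split}
0\to L_s\to L\to R^e\to0.
\end{equation}
This sequence of $R$-modules splits. The module $L_s$ is finitely generated and closed under commutators. Let $\CA_s\subseteq\CA$ be the subring generated by $R$ and $L_s$. We filter it by placing $R$ in degree $0$ and $L_s$ in degree $1$. Then $\gr\CA_s$ is a quotient of the finitely generated commutative algebra
$$S=\Sym_RL_s,$$
so $\CA_s$ is left and right Noetherian. The elements $s_1,\ldots,s_e$ are central in $\CA_s$.

We call an $\CA$-module \emph{$s$-finite} if each of its finitely generated $\CA$-submodules is finitely generated over $\CA_s$. Since $\CA_s$ is Noetherian, it is equivalent to require that the module be a directed union of $\CA$-submodules that are finitely generated over $\CA_s$.

Let $\fp\subseteq R$ be a stable ideal. Since \eqref{Split} splits, $\CA_s$ maps onto the corresponding ring for $R/\fp$. So for a module annihilated by $\fp$, being $s$-finite over $R$ and over $R/\fp$ are the same condition.

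\begin{proposition}\label{Serre}
Submodules, quotients and extensions of $s$-finite modules are $s$-finite. If $M$ is $s$-finite and $N$ is coherent, then $M\otimes_RN$ is $s$-finite.
\end{proposition}

\begin{proof}
The claim is clear for submodules and quotients. Suppose that $M_1\subseteq M$ and $M/M_1$ are $s$-finite, and let $M'\subseteq M$ be finitely generated over $\CA$. Both $M'\cap M_1$ and $M'/(M'\cap M_1)$ are finitely generated over the Noetherian ring $\CA$, and hence over $\CA_s$. So $M'$ is finitely generated over $\CA_s$.

For the last claim we may assume that $M$ is generated over $\CA_s$ by finitely many elements $m_i$. Let $n_j$ be a finite set of generators of $N$ over $R$, and let $Q$ be the $\CA_s$-submodule generated by all $m_i\otimes n_j$. The set
$$\{m\in M\mid m\otimes n\in Q\text{ for all }n\in N\}$$
is an $R$-submodule containing all $m_i$. It is preserved by every $\xi\in L_s$, because $\xi m\otimes n=\xi(m\otimes n)-m\otimes\xi n$. So this set is $M$, and $Q=M\otimes_RN$.
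\end{proof}

\begin{proposition}\label{Torsion}
Let $M$ be an $s$-finite module and $q\in\BK[t_1,\ldots,t_e]$ a nonzero polynomial. Then multiplication by $q(s)$ is injective on $M$.
\end{proposition}

\begin{proof}
We may assume that $M$ is finitely generated over $\CA_s$. Let $M'$ consist of the elements annihilated by some nonzero polynomial in $s$. If $a\in R$ and $am=0$, then $a^2\eta m=0$ for all $\eta\in\fg$. So $M'$ is an $\CA$-submodule. It is finitely generated over $\CA_s$, and the $s_j$ are central in $\CA_s$. Therefore the ideal
$$J=\{q\in\BK[t_1,\ldots,t_e]\mid q(s)M'=0\}$$
is nonzero. By (A), there are $\xi_1,\ldots,\xi_e\in L$ with $\xi_i(s_j)=\delta_{ij}$. In $\CA$ we have $[\xi_i,q(s)]=\frac{\partial q}{\partial t_i}(s)$, so $J$ is closed under partial derivatives. Hence $1\in J$ and $M'=0$.
\end{proof}

Suppose that $R$ is a domain of dimension $n$ with fraction field $F$. Lie derivatives make the space $\Omega^n_F$ of rational $n$-forms an $\CA$-module. Let $\omega_R$ be the image of $\bigwedge^n\Omega^1_R$ in $\Omega^n_F$. It is a coherent $\CA$-submodule of rank one. The next proposition is the core of the paper.

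\begin{proposition}\label{Forms}
Let $R$ be a domain, $f\in R$ a nonzero element, and $s$ a tuple satisfying \textup{(A)}. Let $Y\to\Spec R$ be a proper birational morphism with $Y$ smooth, and $E\subseteq Y$ a simple normal crossing divisor containing all zeros of $f$. Assume that \eqref{Star} holds and that the map $\CT_Y(-\log E)\to\CO_Y^e$ defined by $s$ is surjective. Then $(\omega_R)_f$ is $s$-finite.
\end{proposition}

\begin{proof}
Fix $k\geq0$ and put $\Omega^p_k=\Omega^p_Y(\log E)\otimes\CO_Y(kE)$. Any finite subset of $(\omega_R)_f$ lies in $H^0(Y,\Omega^n_k)$ for $k$ large enough. So it suffices to find an $\CA$-submodule of $\Omega^n_F$ that contains $H^0(Y,\Omega^n_k)$ and is finitely generated over $\CA_s$.

It is convenient to use right modules. The ring $\Diff(F)$ of $\BK$-linear differential operators on $F$ acts on $\Omega^n_F$ from the right, with $\alpha\cdot a=a\alpha$ for $a\in F$ and $\alpha\cdot\theta=-\Lie_\theta\alpha$ for a derivation $\theta$. Through the homomorphism $\CA\to\Diff(F)$, this makes $\Omega^n_F$ a right $\CA$-module. The left and right actions are exchanged by the anti-involution $\tau$ of $\CA$ that fixes $R$ and is $-1$ on $\fg$. For $\xi\in L$ we have $\tau(\xi)+\xi\in R$, so $\tau(\CA_s)=\CA_s$. Thus we may look for a right $\CA$-submodule that is finitely generated as a right $\CA_s$-module.

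\smallskip
\emph{Step 1. A sheaf of operators.} Regard $\Diff(F)$ as a constant sheaf on $Y$. Let $U_j(\fg)$ be the standard filtration of $U(\fg)$, with $U_j(\fg)=0$ for $j<0$. Let $\CD_j\subseteq\Diff(F)$ be the left $\CO_Y$-submodule generated by the image of $U_j(\fg)$, and put $\CD=\bigcup_j\CD_j$. Each $\CD_j$ is a coherent $\CO_Y$-module.

Right multiplication by $\eta\in\fg$ maps $\CD_j$ to $\CD_{j+1}$. For $u\in U_j(\fg)$ and $a\in R$ we have $ua-au\in R\,U_{j-1}(\fg)$. Hence right multiplication by $a$ preserves $\CD_j$ and agrees with left multiplication on $\CD_j/\CD_{j-1}$. So $\CD$ is a sheaf of right $\CA$-modules. Moreover, $\gr\CD$ is a cyclic module over $\CO_Y\otimes\Sym\fg$, where $\CO_Y$ acts from the left and $\fg$ from the right.

Let $\theta$ be a local logarithmic vector field. By \eqref{Star}, locally $\theta=\sum_ic_i\eta_i$ with $c_i\in\CO_Y$ and $\eta_i\in\fg$. For $b\in\CO_Y$ and $u\in U_j(\fg)$ we have $\theta(b)\in\CO_Y$, and therefore
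$$\theta\,bu=\theta(b)u+\sum_ibc_i\eta_iu\equiv\sum_ic_i\,bu\,\eta_i\pmod{\CD_j}.$$
So $\theta\CD_j\subseteq\CD_{j+1}$, and left multiplication by $\theta$ acts on $\gr\CD$ as the element $\widetilde\theta=\sum_ic_i\otimes\eta_i$ of $\CO_Y\otimes\fg$.

\smallskip
\emph{Step 2. A de Rham complex.} Put $\CC^p=\Omega^p_k\otimes_{\CO_Y}\CD$ for $0\leq p\leq n$. Let $\theta_1,\ldots,\theta_n$ be a local basis of $\CT_Y(-\log E)$ and $\beta_1,\ldots,\beta_n$ the dual basis. The de Rham complex $\Omega^\bullet_F\otimes_F\Diff(F)$ of the left module $\Diff(F)$ has the differential
$$\nabla(\alpha\otimes P)=d\alpha\otimes P+\sum_{l=1}^n(\beta_l\wedge\alpha)\otimes\theta_lP.$$
We have $d\Omega^p_k\subseteq\Omega^{p+1}_k$ and $\theta_l\CD\subseteq\CD$. So $\CC^\bullet$ is a subcomplex, and it consists of sheaves of right $\CA$-modules and $\CA$-linear maps. Consider the hypercohomology group
$$M=\BH^n(Y,\CC^\bullet).$$
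It is a right $\CA$-module.

Define an $\CA$-linear map $\varepsilon$ from $\CC^n$ to the constant sheaf $\Omega^n_F$ by $\varepsilon(\alpha\otimes P)=\alpha\cdot P$. Let $\iota_\theta$ denote contraction with $\theta$. For an $(n-1)$-form $\alpha$ we have $\sum_l\iota_{\theta_l}(\beta_l\wedge\alpha)=\alpha$, and Cartan's formula gives
$$\varepsilon\nabla(\alpha\otimes P)=\Bigl(d\alpha-\sum_ld\,\iota_{\theta_l}(\beta_l\wedge\alpha)\Bigr)\cdot P=0.$$
So $\varepsilon$ is a morphism of complexes $\CC^\bullet\to\Omega^n_F[-n]$, and it induces an $\CA$-linear map $M\to\Omega^n_F$. For $\alpha\in H^0(Y,\Omega^n_k)$, the global section $\alpha\otimes1$ of the last term $\CC^n$ defines a class in $M$, and this class maps to $\alpha$. Thus the image of $M$ contains $H^0(Y,\Omega^n_k)$. It remains to show that $M$ is finitely generated over $\CA_s$.

\smallskip
\emph{Step 3. The graded complex.} The sheaves $\CC^p_j=\Omega^p_k\otimes\CD_{j+p}$ form subcomplexes $\CC^\bullet_j$. They exhaust $\CC^\bullet$ and vanish for $j<-n$. The term $d\alpha\otimes P$ of $\nabla$ disappears in the associated graded complex. By Step~1, $\gr\CC^\bullet$ is therefore the Koszul complex $\Omega^\bullet_k\otimes\gr\CD$ with the differential
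$$\overline\nabla(\alpha\otimes P)=\sum_l(\beta_l\wedge\alpha)\otimes\widetilde\theta_lP.$$
This differential is linear over $\CO_Y\otimes\Sym\fg$. So the cohomology sheaves $\CH^p$ of $\gr\CC^\bullet$ are quasi-coherent and locally finitely generated over $\CO_Y\otimes\Sym\fg$. For any local logarithmic vector field $\theta$, the operator $\overline\nabla\iota_\theta+\iota_\theta\overline\nabla$ is multiplication by $\widetilde\theta$. Hence $\widetilde\theta$ annihilates $\CH^p$.

By assumption, locally on $Y$ there are logarithmic vector fields $\zeta_1,\ldots,\zeta_e$ with $\zeta_i(s_j)=\delta_{ij}$. Pulling the split sequence \eqref{Split} back to $Y$, we get
$$\CO_Y\otimes\fg=(\CO_Y\otimes_RL_s)\oplus\CO_Y\widetilde\zeta_1\oplus\cdots\oplus\CO_Y\widetilde\zeta_e.$$
Since all $\widetilde\zeta_i$ act by zero, $\CH^p$ is locally finitely generated over $\CO_Y\otimes_RS$. In other words, $\CH^p$ is the direct image of a coherent sheaf on $Y\times_{\Spec R}\Spec S$. This scheme is affine over $Y$ and proper over $\Spec S$. So all groups $H^q(Y,\CH^p)$ are finitely generated $S$-modules. By the hypercohomology spectral sequence, $\BH^n(Y,\gr\CC^\bullet)$ is a finitely generated $S$-module as well. By Step~1, this action of $S$ is the one induced by the right action of $\CA_s$.

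\smallskip
\emph{Step 4. Conclusion.} Let $M_j$ be the image of $\BH^n(Y,\CC^\bullet_j)$ in $M$. This filtration is compatible with that of $\CA_s$, and $M_j=0$ for $j<-n$. It is exhaustive, because cohomology on a Noetherian space commutes with direct limits. The $S$-module
$$\bigoplus_j\operatorname{coker}\bigl(\BH^n(Y,\CC^\bullet_{j-1})\to\BH^n(Y,\CC^\bullet_j)\bigr)$$
embeds in $\BH^n(Y,\gr\CC^\bullet)$ and maps onto $\gr M$. Since $S$ is Noetherian, $\gr M$ is finitely generated over $S$. Hence $M$ is finitely generated over $\CA_s$.
\end{proof}

We pass from top forms to arbitrary coherent modules by d\'evissage.

\begin{proposition}\label{AllN}
Let $R$ be a chart and $s$ a tuple transversal for $f\in R$. Then $N_f$ is $s$-finite for every coherent $\CA$-module $N$.
\end{proposition}

\begin{proof}
We use induction on $\dim\Supp N$, the case $N=0$ being trivial. The annihilator of $N$ in $R$ is a stable ideal. In characteristic zero the minimal primes over a stable ideal are stable \cite{Se}. Some product of these primes annihilates $N$. So $N$ has a finite filtration by $\CA$-submodules in which every factor is annihilated by one of them. By Proposition~\ref{Serre}, it suffices to treat such a factor $N'$. Thus $\fp N'=0$, where $\fp$ is a stable prime and $\dim R/\fp\leq\dim\Supp N$.

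If $f\in\fp$, then $N'_f=0$. Otherwise put $\omega=\omega_{R/\fp}$. Conditions (A) and (B) allow us to apply Proposition~\ref{Forms} to $R/\fp$, so $\omega_f$ is $s$-finite. Consider the exact sequence of coherent $\CA$-modules
$$\omega\otimes_R\Hom_R(\omega,N')\to N'\to N''\to0,$$
where the first map is evaluation. Since $\omega$ has rank one over $R/\fp$, this map is an isomorphism at $\fp$. So $\dim\Supp N''<\dim R/\fp$, and $N''_f$ is $s$-finite by induction. The module $\omega_f\otimes_R\Hom_R(\omega,N')$ is $s$-finite by Proposition~\ref{Serre}. We localize the sequence at $f$ and apply Proposition~\ref{Serre} once more.
\end{proof}

\section{Associated primes}

Theorems~\ref{ThmSph} and~\ref{ThmGen} follow from a statement about all subquotients of the terms of the \v{C}ech complex.

\begin{proposition}\label{Finite}
Let $R$ be a chart and $f\in R$. Let $\Sigma(f)$ be the union of the sets $\Ass_RM$, where $N$ runs over all coherent $\CA$-modules and $M$ runs over all $\CA$-module subquotients of $N_f$. Then $\Sigma(f)$ is finite.
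\end{proposition}

\begin{proof}
Suppose not, and choose a minimal closed subset $V\subseteq\Spec R$ such that $V\cap\Sigma(f)$ is infinite. Then $V$ is irreducible. Put $e=\dim V$, and take $s$ and $g$ from Proposition~\ref{Trans}. By minimality, only finitely many primes in $V\cap\Sigma(f)$ contain $g$. So there is a prime $\fq\in V\cap\Sigma(f)$ which does not contain $g$ and is not the generic point of $V$.

Choose a coherent module $N$ and a subquotient $M$ of $N_f$ with $\fq\in\Ass_RM$. Then $\fq$ annihilates a nonzero element of $M_g$. Since $\dim R/\fq<e$, there is a nonzero polynomial $q$ with $q(s)\in\fq$. So multiplication by $q(s)$ is not injective on $M_g$.

On the other hand, $M_g$ is a subquotient of $(N_g)_f$. By Propositions~\ref{AllN} and~\ref{Serre}, applied to the chart $R_g$, it is $s$-finite. This contradicts Proposition~\ref{Torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGen}]
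Local cohomology and associated primes are compatible with localization, so we may pass to the members of a finite cover of $\Spec R$ by principal open sets. Hence we may assume that $\varphi$ factors through an \'etale morphism to $X\times\BA^r$. The reductive group $G\times(\BK^\times)^r$ acts on $X\times\BA^r$, its Borel subgroup $B\times(\BK^\times)^r$ has finitely many orbits, and the pullback of $\CF$ is equivariant. So we may assume that $\varphi$ is \'etale, that is, $R$ is a chart.

Differentiating the equivariant structure of $\CF$ makes $N=\Gamma(\Spec R,\varphi^*\CF)$ a coherent $\CA$-module. Let $I=(f_1,\ldots,f_m)$, and put $f_J=\prod_{j\in J}f_j$ for $J\subseteq\{1,\ldots,m\}$. The maps in \eqref{Cech} are $\CA$-linear, so $H^i_I(N)$ is a subquotient of the $\CA$-module $\bigoplus_{|J|=i}N_{f_J}$. Thus it has a finite filtration whose factors are subquotients of the modules $N_{f_J}$. It follows that
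$$\Ass H^i_I(N)\subseteq\bigcup_J\Sigma(f_J).$$
The right-hand side does not depend on $\CF$ or $i$, and it is finite by Proposition~\ref{Finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSph}]
By \cite{Br1,Vi}, $X$ has finitely many $B$-orbits. We apply Theorem~\ref{ThmGen} with $\varphi$ the identity and $\CF=\CO_X$.
\end{proof}

\begin{remark}
If $M$ is a subquotient of $N_f$, then $M_{f'}$ is a subquotient of $N_{ff'}$. So the proof of Theorem~\ref{ThmGen} applies equally to the iterated local cohomology modules $H^{i_1}_{I_1}\cdots H^{i_l}_{I_l}(N)$. The finite set then depends only on $\varphi$ and $I_1,\ldots,I_l$.
\end{remark}

The descent argument of \cite{NB} extends the result to rings that carry no group action. Recall that a ring homomorphism $A\to R$ is \emph{pure} if $Q\to Q\otimes_AR$ is injective for every $A$-module $Q$. Faithfully flat homomorphisms and inclusions of direct summands are pure.

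\begin{corollary}\label{Pure}
Let $R$ be as in Theorem~\ref{ThmGen}, and let $A\to R$ be a pure homomorphism with $A$ Noetherian. Then $\Ass_AH^i_I(A)$ is finite for every ideal $I\subseteq A$ and every $i$.
\end{corollary}

\begin{proof}
Let $C^\bullet$ be the \v{C}ech complex of $A$ and $Q=\operatorname{coker}(C^{i-1}\to C^i)$. Then $H^i_I(A)\subseteq Q$ and $H^i_{IR}(R)\subseteq Q\otimes_AR$. By purity, $H^i_I(A)$ embeds in $H^i_{IR}(R)$. Since $R$ is Noetherian, every associated prime of $H^i_{IR}(R)$ over $A$ is the contraction of an associated prime over $R$. There are finitely many of these by Theorem~\ref{ThmGen}.
\end{proof}

In particular, finiteness holds for every affine variety that is \'etale locally isomorphic to spherical varieties. It also holds for the quotient of such a variety by any action of a reductive group.

\begin{example}
Let $R$ be an affine semigroup algebra, not necessarily normal. A torus acts on $\Spec R$ with finitely many orbits, and the equivariant modules are the modules graded by its character lattice. So for an arbitrary ideal $I$, one finite set contains $\Ass H^i_I(N)$ for all finitely generated graded modules $N$. Taking for $R$ a polynomial ring, we get a positive answer to Problem~\ref{Hun} for every quotient by a monomial ideal, and in particular for every Stanley--Reisner ring over $\BK$.
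\end{example}

\begin{example}
The space of $a\times b$ matrices is spherical for $G=\mathrm{GL}_a\times\mathrm{GL}_b$. Let $R$ be its coordinate ring and $I\subseteq R$ any ideal. By Theorem~\ref{ThmGen}, the set
$$\bigcup_J\bigcup_i\Ass H^i_I(R/J)$$
is finite, where $J$ runs over all $G$-invariant ideals. These include all ordinary and symbolic powers of determinantal ideals. The same holds for symmetric and skew-symmetric matrices.
\end{example}

\begin{example}\label{Sharp}
Singh and Swanson \cite{SS} proved that for the domain
$$R=\BK[a,b,u,v,x,y]/(au^2x^2+buxvy+av^2y^2)$$
the module $H^2_{(x,y)}(R)$ has infinitely many associated primes. Consider the diagonal transformations that scale $a$ and $b$ by the same factor, and $ux$ and $vy$ by the same factor. They form a four-dimensional torus, which acts on the five-dimensional variety $\Spec R$ with trivial general stabilizer. So Theorem~\ref{ThmGen} does not extend to varieties whose general $B$-orbit has codimension one.
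\end{example}

In Example~\ref{Sharp} there are infinitely many $G$-orbits. If the number of $G$-orbits is finite but some of them are not spherical, then Theorem~\ref{LogHom} is not available and our proof does not apply.

\begin{question}
Does Theorem~\ref{ThmGen} hold for all $G$-schemes with finitely many $G$-orbits, for instance for the nilpotent cone of a semisimple Lie algebra?
\end{question}

There is no analogue of Theorem~\ref{ThmSph} over $\BZ$. Indeed, the counterexample in \cite{Si} is the quadric cone $ux+vy+wz=0$, whose geometric fibers are spherical. Over a field of prime characteristic our argument breaks down, since it uses resolution of singularities, generic smoothness and Proposition~\ref{Torsion}.

\begin{problem}
Decide whether Theorem~\ref{ThmSph} holds over algebraically closed fields of positive characteristic.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHJ} J.~\`Alvarez Montaner, D.~Hern\'andez, J.~Jeffries, L.~N\'u\~nez-Betancourt, P.~Teixeira, and E.~Witt. \textit{Bernstein's inequality and holonomicity for certain singularities}. arXiv:2103.02986 (2021).

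\bibitem{BMW} R.~Barrera, J.~Madsen, and A.~Wheeler. \textit{Finiteness of associated primes of local cohomology modules over Stanley--Reisner rings}. Preprint (2016).

\bibitem{BB} F.~Bien and M.~Brion. \textit{Automorphisms and local rigidity of regular varieties}. Compositio Math. \textbf{104} (1996), no.~1, 1--26.

\bibitem{Br1} M.~Brion. \textit{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}. Manuscripta Math. \textbf{55} (1986), no.~2, 191--198.

\bibitem{Br2} M.~Brion. \textit{Log homogeneous varieties}. In: Actas del XVI Coloquio Latinoamericano de \'Algebra, Bibl. Rev. Mat. Iberoamericana, Madrid, 2007, pp.~1--39.

\bibitem{Gi} V.~Ginzburg. \textit{Admissible modules on a symmetric space}. Ast\'erisque \textbf{173--174} (1989), 199--255.

\bibitem{Hi} H.~Hironaka. \textit{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}. Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

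\bibitem{Hs} J.-C.~Hsiao. \textit{$D$-module structure of local cohomology modules of toric algebras}. Trans. Amer. Math. Soc. \textbf{364} (2012), no.~5, 2461--2478.

\bibitem{Hsu} C.-H.~Hsu. \textit{Weyl algebras on Braverman--Kazhdan spaces}. arXiv:2606.01206 (2026).

\bibitem{Hu} C.~Huneke. \textit{Problems on local cohomology}. In: Free resolutions in commutative algebra and algebraic geometry (Sundance, 1990), Res. Notes Math., vol.~2, Jones and Bartlett, Boston, 1992, pp.~93--108.

\bibitem{HS} C.~Huneke and R.~Sharp. \textit{Bass numbers of local cohomology modules}. Trans. Amer. Math. Soc. \textbf{339} (1993), no.~2, 765--779.

\bibitem{Kas} M.~Kashiwara. \textit{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}. Invent. Math. \textbf{38} (1976), no.~1, 33--53.

\bibitem{Kat} M.~Katzman. \textit{An example of an infinite set of associated primes of a local cohomology module}. J.~Algebra \textbf{252} (2002), no.~1, 161--166.

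\bibitem{Ly} G.~Lyubeznik. \textit{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}. Invent. Math. \textbf{113} (1993), no.~1, 41--55.

\bibitem{Ma} T.~Marley. \textit{The associated primes of local cohomology modules over rings of small dimension}. Manuscripta Math. \textbf{104} (2001), no.~4, 519--525.

\bibitem{NB} L.~N\'u\~nez-Betancourt. \textit{Local cohomology properties of direct summands}. J. Pure Appl. Algebra \textbf{216} (2012), no.~10, 2137--2140.

\bibitem{Pa} D.~Panyushev. \textit{Complexity and nilpotent orbits}. Manuscripta Math. \textbf{83} (1994), 223--237.

\bibitem{Se} A.~Seidenberg. \textit{Differential ideals in rings of finitely generated type}. Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Si} A.~Singh. \textit{$p$-torsion elements in local cohomology modules}. Math. Res. Lett. \textbf{7} (2000), 165--176.

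\bibitem{SS} A.~Singh and I.~Swanson. \textit{Associated primes of local cohomology modules and of Frobenius powers}. Int. Math. Res. Not. (2004), no.~33, 1703--1733.

\bibitem{TT} S.~Takagi and R.~Takahashi. \textit{$D$-modules over rings with finite $F$-representation type}. Math. Res. Lett. \textbf{15} (2008), no.~3, 563--581.

\bibitem{Ti} D.~Timashev. \textit{Homogeneous spaces and equivariant embeddings}. Encycl. Math. Sci., vol.~138, Springer, Berlin, 2011.

\bibitem{Vi} E.~Vinberg. \textit{Complexity of actions of reductive groups}. Funct. Anal. Appl. \textbf{20} (1986), no.~1, 1--11.

\end{thebibliography}
\end{document}
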